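# Unavoidable Violation of the Energy Conditions in Modified $f(G)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy conditions in $f(G)$ gravity, where $G$ is the Gauss-Bonnet invariant, have mostly been tested for chosen models at the present epoch. We treat arbitrary $f$ along the whole evolution. In an ever-expanding Friedmann-Lemaître-Robertson-Walker universe that contains dust and passes from deceleration to acceleration, the Gauss-Bonnet fluid must violate the null energy condition, unless it becomes exactly a cosmological constant after a finite time. This holds for any spatial curvature and needs no stability assumption. It extends to matter with $-1<w<1/3$ and fails for every $w\ge1/3$. We also find a sharp, model-independent bound on how long the violation can be postponed. A maximum principle extends the obstruction to spacetimes without symmetry. Finally, we solve the present-day inequalities exactly for three models that were previously studied graphically.

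**Keywords:** Modified gravity; Energy conditions; Dark energy

**PACS:** 04.50.Kd; 04.20.-q; 98.80.Jk

## 1 Introduction

Supernova observations show that the expansion of the universe is accelerating [1]. One possible explanation is a change in the gravitational action. Nojiri and Odintsov [2] proposed adding a function $f(G)$ of the Gauss-Bonnet (GB) invariant, whose contribution to the field equations acts as a dark energy fluid.

De Felice and Tsujikawa [3] showed that stability of the background requires $f''>0$, and found numerically that particular models cross the phantom divide. Li, Barrow and Mota [4] noticed that $G$ rises and then falls in the $\Lambda$CDM model. Some values of $G$ therefore occur twice, and this obstructs the reconstruction of $f$ from that history. Their observation is the closest precursor of our argument. We also use a total-derivative form of the field equations from the reconstruction literature [5].

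The energy conditions (ECs) are a standard way of constraining such theories. García *et al.* [6] expressed them through the Hubble, deceleration, jerk and snap parameters. Bamba *et al.* [7] plotted regions in which the GB fluid of three models obeys the null and weak conditions (NEC and WEC) today. More recently, Bajardi [8] studied the power laws selected by Noether symmetries. These works fix the form of $f$, together with an epoch or a scale factor. They do not decide whether any model can keep the conditions along a realistic solution.

In this paper we answer that question in the negative, without prescribing $f$ or the scale factor (Theorem 1). We show that the assumption on matter is sharp (Proposition 1), bound the time at which the violation starts (Theorem 2), and remove homogeneity and isotropy under an open condition on the curvature (Theorem 3). To our knowledge these results are new.

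Section **2** gives the field equations. Section **3** contains the theorems and their proofs. Section **4** treats the models of [7], and the last section collects the conclusions.

## 2 Field equation

We use signature $(-,+,+,+)$, set $8\pi G_N=1$, and take
$$
S=\int d^4x\sqrt{-g}\left[\frac R2+f(G)\right]+S_M,\qquad G=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}. \tag{1}
$$
Write $\phi=f'(G)$ and $V=Gf'-f$. The field equations are [3]
$$
T^{\rm eff}_{\mu\nu}\equiv R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=T_{\mu\nu}+T^G_{\mu\nu},\qquad
T^G_{\mu\nu}=-8P_{\mu\rho\nu\sigma}\nabla^\rho\nabla^\sigma\phi-Vg_{\mu\nu}, \tag{2}
$$
where $T_{\mu\nu}$ is the conserved matter tensor and
$$
P_{\mu\rho\nu\sigma}=R_{\mu\rho\nu\sigma}+R_{\rho\nu}g_{\sigma\mu}-R_{\rho\sigma}g_{\nu\mu}-R_{\mu\nu}g_{\sigma\rho}+R_{\mu\sigma}g_{\nu\rho}+\tfrac R2(g_{\mu\nu}g_{\sigma\rho}-g_{\mu\sigma}g_{\nu\rho}).
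$$
Unless more is stated, we assume only that the metric and $\phi$ are $C^2$ on spacetime and that $f$ is $C^1$ on an interval containing the values of $G$. If $\phi$ is constant on a connected region, then $f$ is affine on the values that $G$ takes there, and $T^G_{\mu\nu}$ is a cosmological constant.

Let $u$ be a unit timelike vector and put $S_{\rho\sigma}=-P_{\mu\rho\nu\sigma}u^\mu u^\nu$, which is orthogonal to $u$. Consider the null vectors $\ell=u+e$, where $e$ is a unit vector orthogonal to $u$. Averaging over $e$ gives $\langle\ell^\mu\ell^\nu\rangle=(4u^\mu u^\nu+g^{\mu\nu})/3$. Since $g^{\mu\nu}P_{\mu\rho\nu\sigma}=-T^{\rm eff}_{\rho\sigma}$, we obtain
$$
\langle T^G_{\mu\nu}\ell^\mu\ell^\nu\rangle=L\phi,\qquad L\equiv\tfrac83A^{\mu\nu}\nabla_\mu\nabla_\nu,\qquad A_{\mu\nu}=T^{\rm eff}_{\mu\nu}+4S_{\mu\nu}. \tag{3}
$$

Now take a Friedmann-Lemaître-Robertson-Walker (FLRW) metric with scale factor $a(t)$ and spatial curvature $k$, filled with a fluid of density $\rho$ and pressure $p$. With $H=\dot a/a$ and $X=H^2+k/a^2$,
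$$
G=24X\frac{\ddot a}{a}=\frac{6}{a^4}\frac{d(a^4X^2)}{d\ln a}. \tag{4}
$$
In the comoving orthonormal frame,
$$
S_{ij}=X\delta_{ij},\quad \nabla_0\nabla_0\phi=\ddot\phi,\quad \nabla_i\nabla_j\phi=-H\dot\phi\,\delta_{ij},\quad \rho^{\rm eff}=3X,\quad Hp^{\rm eff}=-3HX-\dot X .
$$
Equations (2) and (3) then give the density $\rho_G$ and pressure $p_G$ of the GB fluid:
$$
\rho_G=V-24HX\dot\phi, \tag{5}
$$
$$
\mathcal N\equiv\rho_G+p_G=8\left[X\ddot\phi+(\dot X-HX)\dot\phi\right]=8a\dot Q,\qquad Q\equiv\frac{X\dot\phi}{a}. \tag{6}
$$
For $k=0$ the last form appears in [5]. The field equations reduce to
$$
3X=\rho+\rho_G,\qquad -\frac{dX}{d\ln a}=\rho+p+\mathcal N. \tag{7}
$$

## 3 Energy Conditions

For the GB fluid,
$$
\text{NEC}\iff\mathcal N\ge0,\qquad \text{WEC}\iff\rho_G\ge0\ \text{ and }\ \mathcal N\ge0 .
$$
The strong and dominant conditions also contain the NEC, so all four fail wherever $\mathcal N<0$.

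The quantities $\rho_G$ and $\mathcal N$ are the ones tested in [6, 7], where the matter terms are dropped from $\rho^{\rm eff}$ and $p^{\rm eff}$. The conditions on the full tensor $T^{\rm eff}_{\mu\nu}$ depend on the metric alone. From now on, NEC and WEC refer to the GB fluid unless we say otherwise.

### 3.1 Arbitrary $f$ in an FLRW universe

We say that a solution on $[t_0,\infty)$ *expands forever* if $H>0$, $X>0$ and $a\to\infty$. The condition $X>0$ means that the total density is positive, and it is automatic for $k\ge0$. By (4), $G$ then has the sign of $\ddot a$.

Our assumption on matter is
$$
\rho+p\ge0,\qquad a^4(\rho+p)\to\infty\quad\text{as } a\to\infty. \tag{M}
$$
It holds for dust together with any other components that obey the NEC. It also holds for $p=w\rho$ with $\rho>0$ and $-1<w<1/3$.

**Theorem 1.** *Let an FLRW solution expand forever, with $\ddot a(t_0)\le0$ and $\ddot a(t_2)>0$ for some $t_2>t_0$. Suppose that the NEC holds on $[t_0,\infty)$.*

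*(a) If (M) holds, then $\phi$ is constant after a finite time, and $f$ is affine on a nondegenerate interval of positive values taken by $G$.*

*(b) If $f\in C^1(\mathbb R)$ is convex and $\rho+p\ge0$, vacuum included, then $\phi$ is constant on all of $[t_0,\infty)$.*

In a universe with dust, therefore, every $f$ that is not affine on any interval violates all four ECs at some time after acceleration begins. The proof uses two lemmas.

**Lemma 1.** *Let a solution expand forever with $\rho+p\ge0$ and $\mathcal N\ge0$. Then $X$ is nonincreasing and has a limit $X_\infty\ge0$. Put $G_\infty=24X_\infty^2$. Exactly one of the following holds.*

*(A) There is $t_1\ge t_0$ such that $Q<0$ on $[t_0,t_1)$ and $Q=0$ on $[t_1,\infty)$. Then $G$ is strictly monotone on $[t_0,t_1]$.*

*(B) $Q<0$ at all times. Then $G$ is strictly monotone on $[t_0,\infty)$.*

*(C) $Q>0$ at all late times. Then $\phi\to+\infty$.*

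*In cases (B) and (C), $G\to G_\infty$, and $G(t)\ne G_\infty$ for every $t\ge t_0$.*

*Proof.* The statement about $X$ follows from (7). By (6), $Q$ is nondecreasing, which gives the three cases.

On an interval where $Q\neq0$, $\phi$ is strictly monotone. Since $\phi$ is a function of $G$, the continuous function $G(t)$ is injective on the closure of that interval, and so it is strictly monotone there. In case (C), $\dot\phi=aQ/X$ is eventually positive and nondecreasing, so $\phi\to\infty$.

In cases (B) and (C), $G$ is eventually monotone and has a limit in $[-\infty,\infty]$. L'Hôpital's rule and (4) give
$$
X_\infty^2=\lim\frac{a^4X^2}{a^4}=\lim\frac{G}{24}. \tag{8}
$$
In case (B), strict monotonicity prevents $G$ from attaining its limit. In case (C), suppose that $G$ took the value $G_\infty$ at some time. Then $f'$ would be finite and continuous at $G_\infty$, so $\phi\to f'(G_\infty)$. This contradicts $\phi\to\infty$. ∎

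**Lemma 2.** *In the setting of Lemma 1, assume (M) and $X_\infty>0$. Then $G>G_\infty$ at arbitrarily late times.*

*Proof.* Integrating (7) and using $\mathcal N\ge0$,
$$
a^4(X-X_\infty)\ge a^4\int_a^\infty(\rho+p)\frac{d\tilde a}{\tilde a}\ge\frac14\inf_{\tilde a\ge a}\tilde a^4(\rho+p)\longrightarrow\infty .
$$
Hence $W=a^4(X^2-X_\infty^2)\ge2X_\infty a^4(X-X_\infty)$ tends to infinity. Its derivative must be positive at arbitrarily late times, and by (4) it equals $dW/d\ln a=a^4(G-G_\infty)/6$. ∎

*Proof of Theorem 1.* We have $G(t_0)\le0<G(t_2)$.

(a) In cases (B) and (C), $G-G_\infty$ never vanishes. Since $G(t_0)\le0\le G_\infty$, it follows that $G<G_\infty$ at all times. Then $G_\infty>G(t_2)>0$, which contradicts Lemma 2. So case (A) holds, and $f'$ is constant on the interval $J=G([t_1,\infty))$.

This interval contains a positive number. That is immediate if $t_2\ge t_1$. If $t_2<t_1$, then $G$ is increasing on $[t_0,t_1]$, so $G(t_1)>0$.

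If $J$ were a single point, (8) would give $G\equiv G_\infty>0$ on $[t_1,\infty)$, again contradicting Lemma 2. So $J$ contains a nondegenerate interval of positive numbers.

(b) Case (C) is impossible because $f'$ is continuous at $G_\infty$. Thus $Q\le0$ and $\phi$ is nonincreasing. Convexity gives $\phi(t_2)\ge\phi(t_0)$, so $\phi$ is constant on $[t_0,t_2]$ and $Q(t_0)=0$. Since $Q$ is nondecreasing and nonpositive, it vanishes identically. ∎

### 3.2 The histories that keep the NEC

For the converse we use the reconstruction quadrature of [5], written here for any $k$.

**Lemma 3.** *On a time interval, let $a(t)$ have $H>0$, $X>0$ and strictly monotone $G$, and let $\rho,p$ be conserved. Define $\mathcal N$ by the second equation in (7). For any solution $Q$ of $8a\dot Q=\mathcal N$, there is an $f$ for which this history solves the field equations with $\dot\phi=aQ/X$.*

*Proof.* Integrate $\dot\phi=aQ/X$ and define $f'(G(t))=\phi(t)$. Integration by parts gives $dV=G\,d\phi$, so $\dot V=24\ddot aQ$. Therefore
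$$
\frac{d}{dt}\left(V-24HX\dot\phi\right)=24\ddot aQ-24\frac{d}{dt}(\dot aQ)=-3H\mathcal N=\frac{d}{dt}(3X-\rho).
$$
The additive constant in $f$ can thus be chosen so that the first equation in (7) holds. The second holds by construction. ∎

**Proposition 1.** *Let a history expand forever with $X\to X_\infty>0$ and conserved matter with $\rho+p\ge0$. Suppose that $\mathcal N$, defined by (7), is nonnegative and does not vanish for all late times. Then the history is a solution for some $f\in C^1(\mathbb R)$ if and only if $G$ is strictly monotone.*

*In particular, the conclusion of Theorem 1(a) fails for $p=w\rho$ with any $w\ge1/3$.*

*Proof.* For such an $f$, case (C) of Lemma 1 is impossible. Case (A) would make $\mathcal N$ vanish at late times. This leaves (B), so $G$ is strictly monotone.

Conversely, let $G$ be strictly monotone. We have $h=\inf H>0$, and $\int\mathcal N\,dt<\infty$ because $\mathcal N\le-\dot X/h$. Apply Lemma 3 with $Q=-\frac18\int_t^\infty\mathcal N\,dt/a$. Since $\int_{t_0}^ta\,dt\le a(t)/h$, exchanging the order of integration gives
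$$
\int_{t_0}^\infty|\dot\phi|\,dt\le\frac1{8hX_\infty}\int_{t_0}^\infty\mathcal N\,dt<\infty .
$$
So $f'$ has a finite limit at $G_\infty$ and extends continuously to $\mathbb R$.

For the last claim, take $k=0$, $\gamma=3(1+w)\ge4$ and $\xi=a^{-\gamma}$, with $H^2=1+\xi$ and $\rho=\frac32\xi$. Then
$$
\rho_G=3+\tfrac32\xi>0,\qquad \mathcal N=\tfrac\gamma2\xi>0,\qquad G=24(1+\xi)\left[1-\left(\tfrac\gamma2-1\right)\xi\right].
$$
We have $dG/d\xi=24[2-\gamma/2-(\gamma-2)\xi]<0$, so $G$ increases strictly in time from negative values towards $24$. This solution passes from deceleration to acceleration and obeys the WEC strictly at all times. ∎

### 3.3 When the violation begins

In this subsection $k=0$ and $f\in C^3$, and the scale factor is $C^4$. The deceleration, jerk and snap parameters are
$$
q=-\frac{\ddot a}{aH^2},\qquad j=\frac{a^{(3)}}{aH^3},\qquad s=\frac{a^{(4)}}{aH^4}.
$$
They obey $\dot H=-H^2(1+q)$, $\dot q=H(2q^2+q-j)$ and $dj/dt=H[s+j(2+3q)]$. It follows, as in [8], that
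$$
\begin{aligned}
G&=-24qH^4,\qquad \dot G=24H^5D,\qquad D\equiv j+3q+2q^2,\\
\ddot G&=24H^6\left[s-6j(1+q)-12q-15q^2-2q^3\right].
\end{aligned} \tag{9}
$$

The next result makes no assumption about the distant future. A subscript $1$ denotes a value at the time $t_1$.

**Theorem 2.** *Let the matter be dust, with density fraction $\Omega_1>0$ at $t_1$, together with any components that obey the NEC. Suppose that $H_1>0$, $q_1<0$, $D_1>0$ and $f''(G_1)>0$. If the NEC holds on $[t_1,t]$, then $x=a(t)/a_1$ satisfies*
$$
|q_1|x^2+\frac{1+q_1}{x^2}\le\kappa^2,\qquad \kappa=\frac{2(1+q_1)}{3\Omega_1}. \tag{10}
$$
*Hence $x\le x_*$, where*
$$
x_*^2=\frac{\kappa^2+\sqrt{\kappa^4-4|q_1|(1+q_1)}}{2|q_1|}.
$$
*For every $q_1\in(-1,0)$ and $\kappa>1$, this bound is the best possible.*

*Suppose in addition that the matter is dust and radiation, and that $f$ is $C^3$ with $f''>0$ near $[G_1,24H_1^4]$. Then the solution cannot end before the NEC fails, so the violation begins no later than $a=x_*a_1$.*

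*Proof.* We have $Q_1>0$, so $Q>0$ on $[t_1,t]$. Hence $H>0$ and $\dot\phi>0$ there. As in Lemma 1, $G$ is strictly monotone, and it is increasing because $D_1>0$.

Put $Z=H^4-G/24=H^4(1+q)$. Equation (4) gives
$$
\frac{d(x^4Z)}{d\ln x}=-\frac{x^4}{24}\frac{dG}{d\ln x}\le0,\qquad
\frac{d}{d\ln x}\left[x^4\left(H^4-\frac{G_1}{24}\right)\right]=\frac{x^4}{6}(G-G_1)\ge0 .
$$
Therefore
$$
Z\le H_1^4(1+q_1)x^{-4},\qquad H^4\ge H_1^4\left[|q_1|+(1+q_1)x^{-4}\right]. \tag{11}
$$
By (7), the NEC implies $2Z/H^2=-2\dot H\ge3\Omega_1H_1^2x^{-3}$. With the first inequality in (11), this gives $xH^2\le\kappa H_1^2$. Squaring and using the second inequality proves (10).

For sharpness, take pure dust. Prescribe $G=G_1+\epsilon\ln x$, and determine $H$ from (4) with $H=H_1$ at $x=1$. When $\epsilon=0$, both relations in (11) are equalities, so $\mathcal N>0$ for $1\le x<x_*$. Given $x_2<x_*$, continuity gives $\mathcal N>0$ on $[1,x_2]$ for small $\epsilon>0$. Lemma 3, with $Q_1>0$, then supplies a smooth $f$ with $f''=\dot\phi/\dot G>0$ that realizes this history.

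For the last statement, write the field equations as
$$
\dot a=aH,\qquad \dot H=\frac{G}{24H^2}-H^2,\qquad \dot G=\frac{V+\rho(a)-3H^2}{24H^3f''}.
$$
While the NEC holds,
$$
a_1\le a\le x_*a_1,\qquad (G_1/24)^{1/4}\le H\le H_1,\qquad G_1\le G\le24H_1^4 .
$$
The system is regular on this compact set. If the NEC never failed, the solution would exist forever. The lower bound on $H$ would then force $a\to\infty$, a contradiction. ∎

For example, $q_1=-1/4$ and $\Omega_1=1/2$ give $x_*=\sqrt3$, whatever the form of $f$.

The violation also survives averaging along light rays. Take a null geodesic with tangent $\ell$, affine parameter $\lambda$ and $\ell^0=1/a$. Equations (6) and (9) give
$$
\int_{t_1}^{t_2}T^G_{\mu\nu}\ell^\mu\ell^\nu\,d\lambda=\int_{t_1}^{t_2}\frac{\mathcal N}{a}\,dt=192\left[\frac{H^7Df''(G)}{a}\right]_{t_1}^{t_2}. \tag{12}
$$
Suppose that $f''>0$ and that the universe once decelerated and accelerates today. At some time $t_1$ after the transition, $G$ was increasing, so $D_1>0$. If $D\le0$ today, the integral from $t_1$ to the present is strictly negative. The observable inequality $j+3q+2q^2\le0$ therefore implies that the NEC has already been violated.

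### 3.4 Spacetimes without symmetry

Let $\pi_{ij}$ be the anisotropic stress of $T^{\rm eff}_{\mu\nu}$ in the rest frame of $u$, and let $E_{ij}=C_{i0j0}$ be the electric part of the Weyl tensor. The Weyl decomposition of the Riemann tensor gives $S_{ij}=\frac13\rho^{\rm eff}\delta_{ij}-E_{ij}-\frac12\pi_{ij}$. The tensor in (3) therefore has components
$$
A_{00}=\rho^{\rm eff},\qquad A_{0i}=T^{\rm eff}_{0i},\qquad A_{ij}=\left(\tfrac43\rho^{\rm eff}+p^{\rm eff}\right)\delta_{ij}-4E_{ij}-\pi_{ij}. \tag{13}
$$
On an FLRW background with $\rho^{\rm eff}>0$ and $\rho^{\rm eff}+p^{\rm eff}\ge0$, this $4\times4$ matrix is positive definite. It stays so while the tidal field, energy flux and anisotropic stress are small enough compared with $\rho^{\rm eff}$. The operator $L$ is then **elliptic on spacetime**, and the NEC implies $L\phi\ge0$.

We use Hopf's strong maximum principle [9, Theorem 3.5] in the following form. Let $L$ be a locally uniformly elliptic operator on a connected open set, with locally bounded coefficients and no zeroth-order term. If a $C^2$ function $\psi$ satisfies $L\psi\ge0$ and attains its supremum in that set, then $\psi$ is constant.

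**Theorem 3.** *Let the spacetime be $[t_0,\infty)\times\Sigma$, where $\Sigma$ is compact, connected and without boundary. Denote its slices by $\Sigma_t$. Assume that*

1. *$A^{\mu\nu}$ is positive definite everywhere, for some continuous choice of $u$;*
2. *$Lt\le0$ for all sufficiently large $t$;*
3. *$\phi$ is bounded above.*

*If $T^G_{\mu\nu}$ obeys the NEC, then either $\phi$ is constant, or $\phi<\max_{\Sigma_{t_0}}\phi$ at every point with $t>t_0$.*

*In particular, $\phi$ is constant in each of the following cases:*

*(a) $f$ is arbitrary, and every value of $G$ on $\Sigma_{t_0}$ occurs again at a later point;*

*(b) $f$ is convex, and $G\ge\max_{\Sigma_{t_0}}G$ at some later point.*

Assumption 2 expresses expansion. If $t$ is Gaussian proper time and the slices have extrinsic curvature $K_{\mu\nu}\ge0$, then $Lt=-\frac83A^{\mu\nu}K_{\mu\nu}\le0$. Assumption 3 holds if $G$ stays in a compact subset of the domain of $f'$. It also holds if $f'$ is bounded, as in models (A)–(C) of [3].

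*Proof.* We use a barrier argument of Phragmén-Lindelöf type. Choose $T>t_0$ with $Lt\le0$ for $t\ge T$. For $\epsilon>0$, the function $\psi=\phi-\epsilon(t-T)$ satisfies $L\psi\ge0$ on $t\ge T$ and tends uniformly to $-\infty$. It is not constant and it attains its supremum, so by Hopf's principle it does so on $\Sigma_T$. Letting $\epsilon\to0$ gives $\phi\le\max_{\Sigma_T}\phi$ for $t\ge T$.

The supremum of $\phi$ over the whole spacetime is thus attained in the compact slab $t_0\le t\le T$. If it is attained at a point with $t>t_0$, Hopf's principle makes $\phi$ constant. Otherwise it is attained only on $\Sigma_{t_0}$, which is the second alternative.

In cases (a) and (b), some later point has $\phi\ge\max_{\Sigma_{t_0}}\phi$. This excludes the second alternative. ∎

**Corollary.** *Let $\bar g$ be the flat $\Lambda$CDM metric on $[t_0,\infty)\times\mathbb T^3$, in units with $\Lambda=1$, where $t_0$ is the time at which the dust density is $\rho_m=3/4$. There is $\delta>0$, independent of $f$ and of the size of the torus, with the following property.*

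*Let $g-\bar g$ and its first two $\bar g$-covariant derivatives be bounded by $\delta$ in the comoving orthonormal frame, and let $f\in C^1([2,4])$. If $T^G_{\mu\nu}[g]$ obeys the NEC everywhere, then $f$ is affine on the range of $G$.*

*Proof.* For $\bar g$ and comoving $u$, we have $H^2\ge1/3$ and
$$
A={\rm diag}\left(3H^2,(H^2+\rho_m)\delta_{ij}\right),\qquad Lt=-8H(H^2+\rho_m),\qquad G=\tfrac43(1+\rho_m)(2-\rho_m).
$$
The curvature of $\bar g$ and the Hessian of $t$ are bounded. For $g$, with $u$ normal to the slices, the three displayed quantities therefore change by $O(\delta)$ uniformly. So assumptions 1–3 hold for small $\delta$.

For $\bar g$, the invariant $G$ equals $35/12$ on $\Sigma_{t_0}$, rises to $3$, and then falls towards $8/3$. For small $\delta$, all values of $G$ on $\Sigma_{t_0}$ thus lie strictly between two values taken later. The region $t>t_0$ is connected, so all of them occur again, and case (a) applies. ∎

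## 4 Specific Models

We now return to the flat, present-day problem of [7]. Inserting (9) into (5) and (6) gives
$$
\rho_G=Gf'-f-576H^8Df'',\qquad \mathcal N=192H^8\left[Bf''+24H^4D^2f'''\right], \tag{14}
$$
where
$$
B=s-j(9+8q)-21q-27q^2-6q^3 .
$$
This $B$ agrees with the coefficient of $f''$ in Eq. (24) of [6].

Reference [7] has $B+2j+7q+3q^2+3$ in its place. The difference comes from the relation $H^{(3)}=H^4(s-2j-5q-3)$ used there. That relation cannot hold, since its right side does not vanish in de Sitter space, where $q=-1$ and $j=s=1$. The correct relation is $H^{(3)}=H^4(s-4j-3q^2-12q-6)$.

For $q<0$ and $D\ne0$, both expressions in (14) factorize. With $\theta=G\,d/dG$, $\mu=-D/q^2$ and $\nu=qB/D^2$,
$$
\rho_G=(\theta-1)(1+\mu\theta)f,\qquad \mathcal N=\frac{D^2}{3|q|^3}\,\theta(\theta-1)(\theta-2-\nu)f. \tag{15}
$$
For comparison we adopt the values used in [7], namely $q=-0.64$, $j=1.02$ and $s=-0.39$. They give
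$$
D=-0.0808,\qquad B\simeq-0.394,\qquad \mu\simeq0.197,\qquad \nu\simeq38.6 .
$$
The coefficient used in [7] is approximately $+1.395$, so the correction reverses its sign. These numbers are sensitive to the observational errors in $j$ and $s$. Equation (15) and the theorems do not depend on them. Below, $G_0>0$ is the present value of $G$.

### 4.1 Model 1

Let $f=\alpha G^n+\beta G\ln G$. By (15), the WEC holds today if and only if
$$
-\frac{\alpha(n-1)(1+\mu n)}{1+\mu}\;\le\;\beta G_0^{1-n}\;\le\;\frac{\alpha n(n-1)(n-2-\nu)}{1+\nu}. \tag{16}
$$
The right inequality alone is the NEC. The upper bound minus the lower bound equals
$$
\frac{\alpha(n-1)^2(n-n_*)}{1+\nu},\qquad n_*=\frac{1+\nu}{1+\mu}\simeq33.1 .
$$

Take $\alpha,\beta>0$. For $0<n<1$ the interval (16) is empty, and for $1\le n\le\nu+2$ its upper end is nonpositive. So the WEC fails today for all $\alpha,\beta>0$ and $0<n\le\nu+2\simeq40.6$. This reverses the conclusion of [7] that positive parameters avoid a violation.

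### 4.2 Model 2

Let $f=\alpha G^n(1+\beta G^m)$ and put $r=n+m$. The WEC holds today if and only if
$$
\begin{aligned}
&\alpha\left[(n-1)(1+\mu n)+\beta G_0^m(r-1)(1+\mu r)\right]\ge0,\\
&\alpha\left[n(n-1)(n-2-\nu)+\beta G_0^m\,r(r-1)(r-2-\nu)\right]\ge0 .
\end{aligned} \tag{17}
$$
The second line is the NEC. It fails, for instance, whenever $\alpha,\beta>0$ and both $n$ and $r$ lie in $(1,\nu+2)$.

### 4.3 Model 3

Let $f=(a_1G^n+b_1)/(a_2G^n+b_2)$, where $a_1,a_2,b_1,b_2$ are constants. If $a_2b_2=0$, then $f$ is a constant plus a single power, and (15) applies term by term. Otherwise put
$$
\sigma=\frac{a_2G^n}{a_2G^n+b_2},\qquad \Delta=\frac{a_1}{a_2}-\frac{b_1}{b_2},\qquad \Pi=n\Delta\,\sigma(1-\sigma).
$$
Then $f=b_1/b_2+\Delta\sigma$ and $\theta\sigma=n\sigma(1-\sigma)$. Hence
$$
\theta f=\Pi,\qquad \theta^2f=n(1-2\sigma)\Pi,\qquad \theta^3f=n^2(1-6\sigma+6\sigma^2)\Pi .
$$
The WEC holds today if and only if, at $G=G_0$,
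$$
\begin{aligned}
&\Pi\left[1-\mu+\mu n(1-2\sigma)\right]\ge\frac{b_1}{b_2}+\Delta\sigma,\\
&\Pi\left[n^2(1-6\sigma+6\sigma^2)-(3+\nu)n(1-2\sigma)+2+\nu\right]\ge0 .
\end{aligned} \tag{18}
$$
Again the second line is the NEC.

Conditions (16)–(18) concern one instant only. For $G>0$, all three models are analytic in $\ln G$ apart from poles. A member that is affine on an interval is therefore affine for all $G>0$. By Theorem 1(a), no other member has an ever-expanding solution with dust that passes from deceleration to acceleration and keeps the NEC. This is true however the model is continued to $G\le0$.

## 5 Summary

We have studied the energy conditions for the GB fluid along whole solutions of $f(G)$ gravity. The results are as follows.

(i) In an ever-expanding FLRW universe with dust and a transition to acceleration, the GB fluid violates all four conditions unless it becomes exactly a cosmological constant. For convex $f\in C^1(\mathbb R)$ the same holds without dust.

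(ii) For general $f$, the threshold $w=1/3$ is sharp. Take an asymptotically de Sitter history whose dark energy obeys the NEC and never becomes constant. It is realized by some $f\in C^1(\mathbb R)$ exactly when $G$ is strictly monotone.

(iii) In a flat universe with dust and $f''>0$, Eq. (10) gives the optimal bound on the expansion for which the NEC can persist once $G$ is positive and increasing.

(iv) The obstruction does not rely on symmetry. The NEC gives an elliptic inequality for $f'(G)$. On a whole $C^2$ neighbourhood of spatially compact $\Lambda$CDM, only an affine $f$ can satisfy it.

(v) The exact present-day regions for the three models of [7] are (16)–(18). No choice of parameters that is non-affine for $G>0$ keeps the conditions along an evolution of the kind in (i).

These results concern an effective tensor, and a violation does not by itself imply an instability. It means that a phantom epoch is a prediction of the theory. Theorem 3 does not cover regions where tidal fields are strong enough to make (13) indefinite, and that case remains open.
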